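\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lm}{\mathscr{L}_{-}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\varLambda}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\ad}{ad}
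\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title[Equations for the eigencurve at CM points]
{Equations for the eigencurve at irregular CM points of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Betina and Dimitrov describing the
completed local ring of the $p$-adic eigencurve at a $p$-irregular CM cusp form
of weight one. All cases are covered, with no hypothesis on the
$\mathscr{L}$-invariants. The ring is read off from the $2\times2$ minors of one
$2\times4$ matrix, built from two elements of the decomposition group at $p$.
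These minors turn out to generate all the relations, so that the accompanying
$R=T$ theorem holds without passing to the reduced quotient.
\end{abstract}

\maketitle

\section*{Introduction}

Congruences between Hida families are recorded by the singularities of the
eigencurve. At a classical cusp form of weight one whose Hecke polynomial at $p$
has distinct roots, Bella\"iche and Dimitrov \cite{BeD} proved that the curve is
smooth. When the roots coincide several families may meet, and for CM forms the
way they meet bounds the order of a trivial zero of a Katz $p$-adic $L$-function.

Put $k=\overline{\Q}_p$. Fix an imaginary quadratic field $K$ with
$(p)=\gp\bar\gp$ split, a complex conjugation $\tau$, and a finite order Hecke
character $\psi$ of $K$ unramified at $p$. Suppose that $\varphi=\psi/\psi^\tau$
is non-trivial and that $\varphi(\gp)=1$. The theta series $\theta_\psi$ is then
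a newform of weight one and of level $N$ prime to $p$, whose only
$p$-stabilization is $f=\theta_\psi(q)-\psi(\gp)\theta_\psi(q^p)$. Let $\cT$ be
the completed local ring at $f$ of the cuspidal eigencurve $\cE$ of tame level
$N$. It is an algebra over the completed local ring $\La=k\ps{X}$ of the weight
space. The two CM families $\Theta_\psi$ and $\Theta_{\psi^\tau}$ through $f$
define projections $\pi_\psi,\pi_{\psi^\tau}:\cT\to\La$, and the components
without CM by $K$ define a quotient $\cT^\perp$ of $\cT$. The congruence ideal of
$\Theta_\psi$ is $C^0_\psi=\pi_\psi(\Ann_\cT(\ker\pi_\psi))$.

Our purpose is to reprove the following result, in which $\Lm(\varphi^{\pm1})$
are the anti-cyclotomic $\mathscr{L}$-invariants recalled in \eqref{eq:L}.

\begin{theoremletter}[Betina--Dimitrov {\cite[Thms.~B and 4.8]{BD}}]\label{A}
The invariants $\Lm(\varphi)$ and $\Lm(\varphi^{-1})$ do not both vanish, and
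there is an isomorphism of $\La$-algebras
\[
\cT\simeq\La\times_k\big(\cT^\perp\times_{\La/(X^{r-1})}\La\big),
\]
with $r$ and $\cT^\perp$ as follows.
\begin{enumerate}
\item If $\Lm(\varphi)\Lm(\varphi^{-1})=0$, then $r\geq3$ and
$\cT^\perp\simeq\La[Z]/(Z^2-X^r)$, which maps to $\La/(X^{r-1})$ by $Z\mapsto0$.
\item If $\Lm(\varphi)+\Lm(\varphi^{-1})=0$, then $r=2$ and
$\cT^\perp\simeq k\ps{X^{1/e}}\times_kk\ps{X^{1/e}}$ with $e\geq2$.
\item Otherwise $r=2$ and $\cT^\perp\simeq\La\times_k\La$.
\end{enumerate}
When $\Lm(\varphi)\neq0$, the first and last projections are $\pi_\psi$ and
$\pi_{\psi^\tau}$, and $C^0_\psi=(X)$, $C^0_{\psi^\tau}=(X^{r-1})$. Conversely,
$C^0_\psi=(X)$ implies $\Lm(\varphi)\ne0$.
\end{theoremletter}

Together with a divisibility of Hida and Tilouine \cite{HT}, this is what shows
in \cite[\S4.3]{BD} that the trivial zero of the anti-cyclotomic Katz $p$-adic
$L$-function of $\varphi$ is simple when $\Lm(\varphi)\neq0$.

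The obstacle to Theorem~\ref{A} is that $\rho_f=\Ind_K^\Q\psi$ is scalar at $p$,
so that the ordinary lines of the various families do not glue over $\cT$. The
proof in \cite{BD} replaces $\rho_f$ by two non-split reducible representations
over $K$ and studies their ordinary, reducible, CM and non-CM deformation rings.
It then extends a pseudo-character from $K$ back to $\Q$, and computes the
congruences between components in several separate cases, using Iwasawa
cohomology and the Wiles--Lenstra criterion. Betina, Maksoud and Pozzi \cite{BMP}
have since treated irregular points without CM, by studying higher infinitesimal
deformations along each component. Their theorem assumes that certain regulators
do not vanish and produces four \'etale branches, as in case (iii). We know of no
earlier proof of the whole of Theorem~\ref{A} besides that of \cite{BD}.

We use only the unrestricted universal deformation $\rho$ of $\rho_f$, over its
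ring $\cR$. For a suitable inertia element $\sigma$ and a suitable lift $F$ of a
power $\Frob_p^n$, ordinarity at the generic points of $\cT$ forces the
$2\times2$ minors of $\big(\rho(\sigma)-1\mid\rho(F)-U_p^n\big)$ to vanish in
$\cT$. The symmetry $\rho_f\simeq\rho_f\otimes\epsilon_K$ and one column
operation bring this matrix to the form
\begin{equation}\label{eq:M}
M=\begin{pmatrix}x&z&u&bz\\ z&y&cz&u\end{pmatrix},
\end{equation}
where $x,y,z,u$ generate the maximal ideal of $\cT$, the weight is $X=x+y$, and
the constant terms of $b$ and $c$ are the two $\mathscr{L}$-invariants, up to a
common factor. The minors cut out the two CM lines $z=u=xy=0$ and the curve
\[
z^2=xy,\qquad u=cx=by,
\]
which is a double cover of a smooth curve. The whole double cover must be
modular, for otherwise $z$ would divide $u$ in $\cT$, and $U_p$ would be a scalar
on the span of $\theta_\psi$ and $f$. The three cases of Theorem~\ref{A} differ
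only in the orders of vanishing of $b$ and $b+c$. A rank count then gives a
presentation of $\cT$.

\begin{theoremletter}\label{B}
Let $\cR'$ be the quotient of $\cR\ps{U}$ by the $2\times2$ minors of
\[
\big(\rho(\sigma)-1\ \big|\ \rho(F)-\psi(\gp)^n(1+U)^n\big).
\]
Sending $\psi(\gp)(1+U)$ to $U_p$ gives an isomorphism
$\cR'\xrightarrow{\sim}\cT$. This ring is not Gorenstein.
\end{theoremletter}

It follows that the nilreduction can be removed from \cite[Thm.~C]{BD} (see
Remark~\ref{rem:triangle}).

Several ingredients are borrowed. The arithmetic of \S\ref{s:L}, including the
appeal to Roy's theorem, is that of \cite[\S1]{BD}, and we reprove what we need.
The non-semisimplicity of $U_p$ on oldforms is already used in
\cite[Thms.~3.3 and 4.7]{BD}, notably to find a non-CM component, and is akin to
the ``doubling'' of \cite{Wiese,CG}. Expressing ordinarity by matrix identities
after adjoining a Frobenius eigenvalue is an idea found in \cite{Snowden,CG,CS}.
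The twisting involution on the deformation ring of an induced representation
appears in \cite{CV,Betina}. Our contribution is the normal form \eqref{eq:M} and
the deduction of both theorems from it. No result of \cite{BD} or \cite{BMP}
enters the proofs. Apart from class field theory and basic deformation theory,
they rely on the two transcendence theorems stated in \S\ref{ss:L} and on the
general properties of $\cE$ listed in \S\ref{ss:E}.

\section{Units and \texorpdfstring{$\mathscr{L}$}{L}-invariants}\label{s:L}

Write $\Gamma_L$ for the absolute Galois group of a field $L$, and $\epsilon_K$
for the quadratic character of $K/\Q$. For a function $h$ on $\Gamma_K$ put
$h^\tau(g)=h(\tau g\tau)$. Frobenius elements are arithmetic, and correspond to
uniformizers under reciprocity. Let $H/K$ be the cyclic extension cut out by
$\varphi$, and let $C=\Gal(H/K)$. Then $\tau$ acts on $C$ by inversion and $p$
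splits completely in $H$. Fix an embedding $\overline\Q\subset k$ inducing $\gp$.
It determines a place $v_0$ of $H$ and an inclusion
$\Gamma_{\Q_p}\subset\Gamma_H$.

\subsection{The anti-cyclotomic invariants}\label{ss:L}

We write $V=H^\times\otimes\overline\Q$ additively, and extend the $p$-adic
logarithm, normalized by $\log_pp=0$, to a $\overline\Q$-linear map $V\to k$. We
need the following special cases of two theorems on transcendence.
\begin{itemize}
\item (Baker--Brumer \cite{Brumer}.) The kernel of $\log_p:V\to k$ is the line
spanned by $p$.
\item (Roy's Strong Six Exponentials Theorem \cite{Roy}.) A $2\times3$ matrix
whose six entries lie in $\log_p(V)$ and are linearly independent over
$\overline\Q$ has rank $2$.
\end{itemize}

For a character $\chi$ of $C$ and $w\in H^\times$, the vector
$w_\chi=\sum_{g\in C}\chi(g)g^{-1}(w)$ lies in the eigenspace $V[\chi]$, and
$\tau V[\chi]=V[\chi^{-1}]$. As $C$ permutes the infinite places of $H$ simply
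transitively, Dirichlet's theorem shows that $\cO_H^\times\otimes\overline\Q$ is
the sum of the non-trivial characters of $C$, each occurring once. For
$\chi\ne\one$ let $\varepsilon_\chi$ span the corresponding line. Choose
$n\geq1$ such that $v_0^n$ is principal, with generator $\varpi$. For
$\chi=\varphi^{\pm1}$, the slope and the anti-cyclotomic
$\mathscr{L}$-invariant of \cite[\S1]{BD} are
\begin{equation}\label{eq:L}
\cS(\chi)=-\frac{\log_p\varepsilon_\chi}{\log_p\tau\varepsilon_\chi},\qquad
\Lm(\chi^{-1})=\frac{\log_p(2\varpi_\one-\varpi_\chi)
-\cS(\chi)\log_p\tau\varpi_\chi}{n}.
\end{equation}
The slope lies in $k^\times$ by Baker--Brumer. Since $\tau\varepsilon_\chi$ is
proportional to $\varepsilon_{\chi^{-1}}$, one has
$\cS(\chi^{-1})=\cS(\chi)^{-1}$.

\begin{prop}\label{p:nonzero}
The invariants $\Lm(\varphi)$ and $\Lm(\varphi^{-1})$ are not both zero.
\end{prop}

\begin{proof}
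The norm of $\varpi$ to $K$ generates $\gp^n$, so $\varpi_\one$ and $p$ are
independent in $V[\one]$. If $\varphi$ is quadratic, then $\cS(\varphi)=\pm1$,
and $n\Lm(\varphi)$ is the logarithm of an element of $2\varpi_\one+V[\varphi]$.
It is non-zero by Baker--Brumer.

Suppose that $\varphi\neq\varphi^{-1}$. The non-zero vectors
$\varepsilon_\varphi$, $\varpi_\varphi$, $\tau\varpi_{\varphi^{-1}}$ of
$V[\varphi]$ have valuations $(0,0)$, $(n,0)$, $(0,n)$ at $(v_0,\tau v_0)$, so
they are independent. So are their images under $\tau$ in $V[\varphi^{-1}]$.
Hence the six entries of
\[
\begin{pmatrix}
\varepsilon_\varphi&\varpi_\varphi-2\varpi_\one&\tau\varpi_{\varphi^{-1}}\\
\tau\varepsilon_\varphi&\tau\varpi_\varphi&\varpi_{\varphi^{-1}}-2\varpi_\one
\end{pmatrix}
\]
are independent modulo the line spanned by $p$. By the two theorems above, the
matrix of their logarithms has rank $2$. Its first row plus $\cS(\varphi)$ times
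its second row is $-n\big(0,\Lm(\varphi^{-1}),\cS(\varphi)\Lm(\varphi)\big)$,
which is therefore non-zero.
\end{proof}

\subsection{Two elements of the decomposition group}

Choose $\sigma,F\in\Gamma_{\Q_p}$ corresponding under local reciprocity to the
elements $1+2p$ and $\mathrm{N}_{H/K}(\varpi/\tau\varpi)$ of $\Q_p^\times$. The
latter has valuation $n$ and logarithm $2\log_p\varpi_\one$, because
$\mathrm{N}_{H/\Q}(\varpi)=p^n$. Thus $\sigma$ lies in the inertia group and $F$
lifts $\Frob_p^n$. As $\Gamma_{\Q_p}\subset\Gamma_H$, a class in $\rH^1(K,\chi)$
has well-defined values at $\sigma$ and $F$.

\begin{prop}\label{p:coh}\leavevmode
\begin{enumerate}
\item The map $h\mapsto(h(\sigma),h^\tau(\sigma))$ is an isomorphism
$\rH^1(K,k)\to k^2$, and $h(F)=h^\tau(F)$ for every $h$.
\item For $\chi=\varphi^{\pm1}$, the map $\xi\mapsto\xi(\sigma)$ is an
isomorphism $\rH^1(K,\chi)\to k$, and
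\[
\xi(F)=\frac{n\,\Lm(\chi^{-1})}{\log_p(1+2p)}\,\xi(\sigma).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi\in\{\one,\varphi^{\pm1}\}$. By inflation--restriction and class field
theory, $\rH^1(K,\chi)$ is the space of continuous homomorphisms
$\xi:\mathbb{A}_H^\times/H^\times\to k$ such that $\xi\circ g=\chi(g)\xi$ for
$g\in C$. These kill the archimedean factors and the local units away from $p$.
The class group being finite, restriction identifies them with the continuous
$\chi$-equivariant homomorphisms on $(\cO_H\otimes\Z_p)^\times$ which vanish on
$\cO_H^\times$. Since $p$ splits completely, the equivariant homomorphisms are
\[
w\longmapsto\sum_{g\in C}\chi(g)
\big(\alpha\log_p(g^{-1}w)+\beta\log_p(\tau g^{-1}w)\big),
\qquad\alpha,\beta\in k,
\]
where $\log_p$ is applied to the component at $v_0$. Vanishing on $\cO_H^\times$
is automatic for $\chi=\one$, and otherwise means that $\beta=\cS(\chi)\alpha$.

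On $H_{v_0}^\times=\Q_p^\times$ we have $\xi=\alpha\log_p+\mu\ord_p$ for some
$\mu\in k$. Vanishing on the principal idele $\varpi$ gives
$n\mu+\alpha\log_p\varpi_\chi+\beta\log_p\tau\varpi_\chi=0$. Therefore
\[
\xi(\sigma)=\alpha\log_p(1+2p),\qquad
\xi(F)=\alpha\log_p(2\varpi_\one-\varpi_\chi)-\beta\log_p\tau\varpi_\chi.
\]
This proves (ii). For $\chi=\one$ it gives
$\xi(F)=(\alpha+\beta)\log_p\varpi_\one$, and (i) follows because $\tau$
exchanges $\alpha$ and $\beta$.
\end{proof}

\section{The universal deformation of \texorpdfstring{$\rho_f$}{rho}}

Choose a basis in which $\rho_f|_{\Gamma_K}=\diag(\psi,\psi^\tau)$ and
$\rho_f(\tau)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Restriction identifies $\rH^1(\Q,\ad\rho_f)$ with the $\tau$-invariants of
$\rH^1(K,\ad\rho_f)$, that is, with the classes
\begin{equation}\label{eq:tangent}
\Xi=\begin{pmatrix}h&\xi\\ \xi^\tau&h^\tau\end{pmatrix},
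\qquad h\in\rH^1(K,k),\quad\xi\in\rH^1(K,\varphi).
\end{equation}
We consider deformations of $\rho_f$ to complete Noetherian local $k$-algebras
with residue field $k$, which are $p$-adically continuous modulo each power of
the maximal ideal. As $\rho_f$ is absolutely irreducible and the space
\eqref{eq:tangent} has finite dimension, there is a universal deformation
$\rho:\Gamma_\Q\to\GL_2(\cR)$, and \eqref{eq:tangent} is the tangent space of
$\cR$ (see \cite{Mazur} and \cite[\S9]{Kisin}). Moreover, a deformation is
determined by its trace \cite[Thm.~1]{Carayol}.

\subsection{The twisting involution}

Let $J=\diag(1,-1)$. The operation $\rho\mapsto\epsilon_K\cdot J\rho J$ preserves
lifts of $\rho_f$, hence defines an involution $\iota$ of $\cR$. Call $t\in\cR$
\emph{even} if $\iota(t)=t$, and \emph{odd} if $\iota(t)=-t$.

Fix $\gamma\in\Gamma_K$ with $\varphi(\gamma)\neq1$. By Hensel's lemma, every
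deformation has a representative whose value at $\gamma$ is diagonal and whose
value at $\tau$ has upper right entry $1$. It is unique, since the first
condition fixes the basis up to a diagonal matrix and the second makes that
matrix scalar. Take $\rho$ to be this representative. Both conditions also hold
for $\iota\circ\rho$ and for $\epsilon_K\cdot J\rho J$, so these two lifts are
equal. Thus \emph{on $\Gamma_K$ the diagonal entries of $\rho$ are even and the
off-diagonal entries are odd, and outside $\Gamma_K$ the parities are reversed}.

\subsection{Coordinates}

\begin{prop}\label{p:normal}
There are generators $x,y,z$ of $\gm_\cR$ and power series $a,b,c,d$ in
$x,y,z^2$ such that, after a diagonal change of basis,
\[
\rho(\sigma)=\begin{pmatrix}1+x&z\\z&1+y\end{pmatrix},\qquad
\rho(F)=\begin{pmatrix}d+az^2&bz\\(c+ay)z&d\end{pmatrix},
\]
and such that the following hold.
\begin{enumerate}
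\item The pair $(b(0),c(0))$ is a non-zero multiple of
$(\Lm(\varphi^{-1}),\Lm(\varphi))$.
\item A morphism $\pi:\cR\to A$ kills $z$ if and only if $\pi\circ\tr\rho$
vanishes outside $\Gamma_K$. In that case
$\pi\circ\rho|_{\Gamma_K}=\diag(\Psi,\Psi^\tau)$ for a character $\Psi$ lifting
$\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Write
$\rho(\sigma)=\left(\begin{smallmatrix}1+x&z\\z'&1+y\end{smallmatrix}\right)$,
with $x,y$ even and $z,z'$ odd. For $g\in\Gamma_{\Q_p}$, the tangent vector
$\cR\to k[\epsilon]$ attached to \eqref{eq:tangent} sends $\rho(g)$ to
$\psi(g)(1+\epsilon\,\Xi(g))$. By Proposition~\ref{p:coh}, both $x,y,z$ and
$x,y,z'$ are therefore bases of $\gm_\cR/\gm_\cR^2$. So every element of $\cR$ is
a power series in $x,y,z$. Averaging under $\iota$ shows that the even elements
are the series in $x,y,z^2$, and that the odd elements are the products of $z$
with even elements. The same holds with $z'$ in place of $z$.

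In particular the upper right and lower left entries of $\rho(F)$ are $bz$ and
$c'z'$, with $b,c'$ even. Evaluating on a tangent vector with $\xi\neq0$ gives
\[
b(0)=\psi(F)\frac{\xi(F)}{\xi(\sigma)},\qquad
c'(0)=\psi(F)\frac{\xi^\tau(F)}{\xi^\tau(\sigma)},
\]
so $(b(0),c'(0))$ is as in (i), by Proposition~\ref{p:coh}(ii). Also $z'$ is $z$
times an even unit, and this unit has an even square root $s$. Conjugating $\rho$
by $\diag(s,1)$ makes $z=z'$, and changes neither $b$, $c'$ nor any parity.

Next, $\pi(z)=0$ means that $\pi\circ\iota=\pi$, or equivalently that
$\pi\circ\rho$ and its twist by $\epsilon_K$ have the same trace. When this
holds $\pi$ kills all odd elements, so $\pi\circ\rho$ is diagonal on $\Gamma_K$
and anti-diagonal at $\tau$. This proves (ii).

Finally take $A=\cR/(z)$ in (ii). Composing $\log(\Psi/\psi):\Gamma_K\to\gm_A$
with any linear form on any $A/\gm_A^j$ gives an element of $\rH^1(K,k)$. As
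$\psi(F)=\psi^\tau(F)$, Proposition~\ref{p:coh}(i) yields $\Psi(F)=\Psi^\tau(F)$.
The difference of the diagonal entries of $\rho(F)$ is thus divisible by $z$.
Being even, it equals $az^2$ with $a$ even. It remains to put $c=c'-ay$.
\end{proof}

\section{Branches of the eigencurve through \texorpdfstring{$f$}{f}}

\subsection{Background on the eigencurve}\label{ss:E}

As in \cite{BD}, $\cE$ is built from $U_p$ and the $T_\ell$ for $\ell\nmid Np$,
the diamond operators being part of the weight. We use four standard facts.
\begin{enumerate}[label=(E\arabic*)]
\item The $\La$-algebra $\cT$ is finite, flat and reduced, and is generated by
$U_p$ and the $T_\ell$ (see \cite[\S7]{CM}, \cite{Buzzard},
\cite[Prop.~3.9]{Chenevier}).
\item By its construction, $\cT/X\cT$ acts on the generalized eigenspace of $f$
in the overconvergent cusp forms of weight one, extending the usual action of
these operators.
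\item There is a deformation $\rho_\cT:\Gamma_\Q\to\GL_2(\cT)$ of $\rho_f$,
unramified outside $Np$, with $\tr\rho_\cT(\Frob_\ell)=T_\ell$. Its determinant
is the universal deformation $\Gamma_\Q\to\La^\times$ of $\det\rho_f$. For each
minimal prime $\gq$ of $\cT$, its restriction to $\Gamma_{\Q_p}$ has, over the
fraction field of $\cT/\gq$, an unramified quotient of dimension one on which
$\Frob_p$ acts by $U_p$ (see \cite[\S2.2]{Wiles}, \cite{Nyssen}).
\item The CM families give $\La$-algebra maps
$\pi_\psi,\pi_{\psi^\tau}:\cT\to\La$ which carry $\rho_\cT$ to
$\Ind_K^\Q(\psi\chi_\gp)$ and $\Ind_K^\Q(\psi^\tau\chi_\gp)$, where
$\chi_\gp:\Gamma_K\to1+X\La$ is unramified outside $\gp$ (see
\cite[\S7.6]{Hida}).
\end{enumerate}

Since $\sigma$ acts non-trivially on the cyclotomic $\Z_p$-extension,
$\det\rho_\cT(\sigma)-1$ is a uniformizer of $\La$, and we take it to be $X$.
This does not affect Theorem~\ref{A}, as units of $\La$ have roots of all orders.
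We keep the same letters for the images of elements of $\cR$ under the map
$\cR\to\cT$ classifying $\rho_\cT$.

\subsection{The equations}

Put $u=d-U_p^n\in\cT$.

\begin{prop}\label{p:eq}
One has $\gm_\cT=(x,y,z,u)$ and $X=x+y$. The $2\times2$ minors of the matrix $M$
in \eqref{eq:M} vanish in $\cT$, that is,
\begin{equation}\label{eq:rel}
\begin{gathered}
z^2=xy,\qquad z(u-cx)=z(u-by)=0,\qquad u^2=bcz^2,\\
xu=bz^2,\qquad yu=cz^2.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The image of $\cR$ contains $X$ and the $T_\ell$, so
$\gm_\cT=(x,y,z,U_p-\psi(\gp))$ by (E1). Modulo $(x,y,z)$ we have
$u\equiv\psi(\gp)^n-U_p^n$, which is a unit times $U_p-\psi(\gp)$. This gives the
first claim.

By (E3), over the fraction field of each $\cT/\gq$ some non-zero row vector
annihilates
\[
\big(\rho(\sigma)-1\ \big|\ \rho(F)-U_p^n\big)=
\begin{pmatrix}x&z&u+az^2&bz\\z&y&(c+ay)z&u\end{pmatrix}.
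\]
As $\cT$ is reduced, the $2\times2$ minors of this matrix vanish in $\cT$.
Subtracting $az$ times the second column from the third gives $M$. Lastly
$X=(1+x)(1+y)-z^2-1=x+y$.
\end{proof}

These equations bound $\cT$ from above. Apart from the CM families, the only
lower bound we need is the following.

\begin{lemma}\label{l:old}
The element $u$ is not divisible by $z$ in $\cT$.
\end{lemma}

\begin{proof}
The Hecke polynomial of $\theta_\psi$ at $p$ has the double root $\psi(\gp)$, so
$U_pf=\psi(\gp)f$ and $U_p\theta_\psi=\psi(\gp)(\theta_\psi+f)$. The $T_\ell$
act as scalars on the plane spanned by $\theta_\psi$ and $f$. By (E1) and (E2),
the action on this plane is a homomorphism $\cT\to k[\epsilon]$ sending $T_\ell$
to $\tr\rho_f(\Frob_\ell)$ and $U_p$ to $\psi(\gp)(1+\epsilon)$. By Chebotarev's
theorem the resulting deformation has the same trace as $\rho_f$. It is therefore
trivial, and $\gm_\cR$ maps to $0$. Hence $z\mapsto0$, whereas
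$u\mapsto-n\psi(\gp)^n\epsilon\neq0$.
\end{proof}

\subsection{The CM branches}

By (E4) and Proposition~\ref{p:normal}(ii), $\pi_\psi$ kills $z$ and sends
$\rho|_{\Gamma_K}$ to $\diag(\psi\chi_\gp,\psi^\tau\chi_\gp^\tau)$. It kills $y$
because $\chi_\gp^\tau$ is unramified at $\gp$, and it kills $u$ because
$u^2=bcz^2$. The same argument applies to $\pi_{\psi^\tau}$, with $x$ in place of
$y$. As $X=x+y$, we get
\begin{equation}\label{eq:CM}
\pi_\psi(x,y,z,u)=(X,0,0,0),\qquad\pi_{\psi^\tau}(x,y,z,u)=(0,X,0,0).
\end{equation}
Every element of $\cT$ is a power series in $x,y,z,u$, so
$\ker\pi_\psi=(y,z,u)$ and $\ker\pi_{\psi^\tau}=(x,z,u)$. By \eqref{eq:rel}, a
prime containing $z$ contains $u$ and one of $x,y$. These two kernels are thus
the only minimal primes containing $z$.

By definition, a component has CM by $K$ if the trace of its Galois
representation vanishes outside $\Gamma_K$, and this can be tested on any one of
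its formal branches. By Proposition~\ref{p:normal}(ii), $\cT^\perp$ is therefore
the image of $\cT$ in $\prod\cT/\gq$, where $\gq$ runs over the minimal primes
not containing $z$. (It is the zero ring if there are none.) Multiplication by
$z$ is injective on $\cT^\perp$, and so is multiplication by $X$, by flatness.
Since $\cT$ is reduced, we have an embedding
\begin{equation}\label{eq:emb}
\cT\hookrightarrow\La\times\cT^\perp\times\La,
\end{equation}
whose first and last components are $\pi_\psi$ and $\pi_{\psi^\tau}$.

\subsection{The remaining branches}\label{ss:perp}

Exchanging $\psi$ and $\psi^\tau$ inverts $\varphi$ and leaves $f$ unchanged. By
Proposition~\ref{p:nonzero} we may thus \emph{assume from now on that
$\Lm(\varphi)\neq0$}, which means that $c$ is a unit. Substitute $xy$ for $z^2$
in the series $b$ and $c$, and put
\[
B=k\ps{x,y}/(cx-by).
\]
As $c(0)\ne0$, we have $B=k\ps{y}$. Let $\val$ be its normalized valuation.

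\begin{prop}\label{p:perp}
One has $\cT^\perp=B[z]/(z^2-xy)$, and $u=cx=by$ in this ring.
\end{prop}

\begin{proof}
Cancelling $z$ in \eqref{eq:rel} gives $u=cx=by$ in $\cT^\perp$, whence a
surjection $B[z]/(z^2-xy)\to\cT^\perp$. Since $xy=z^2$, multiplication by $y$ is
injective on $\cT^\perp$. So $\cT^\perp$ is a free $B$-module of rank at most
$2$, and we must show that the rank is $2$.

If not, $\cT^\perp$ is either $0$ or the discrete valuation ring $B$. In both
cases the relation $u^2=bcz^2$ shows that $z$ divides $u$ in $\cT^\perp$. Choose
$t\in\cT$ such that $u-zt$ vanishes in $\cT^\perp$. By \eqref{eq:CM} it also
vanishes in the other two factors of \eqref{eq:emb}. Hence $u=zt$ in $\cT$,
contrary to Lemma~\ref{l:old}.
\end{proof}

In particular $\cT^\perp\neq0$, so $xy$ and $X$ are non-zero in $B$. As
$x=(b/c)y$ and $X=(b+c)y/c$ in $B$, we obtain integers
\begin{equation}\label{eq:re}
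r=\val(xy)=2+\val(b),\qquad e=\val(X)=1+\val(b+c).
\end{equation}

\begin{cor}\label{c:cases}
The integer $r$ and the $\La$-algebra $\cT^\perp$ are as in cases
\textup{(i)--(iii)} of Theorem~\ref{A}.
\end{cor}

\begin{proof}
Units of $B$ have roots of all orders. Hence $B=k\ps{Y}$ with $Y^e=X$, and
$\cT^\perp=k\ps{Y}[Z]/(Z^2-Y^r)$, where $Z$ is $z$ times a unit. For $r=2$ this
ring is $k\ps{Y}\times_kk\ps{Y}$, via $Z\mapsto(Y,-Y)$. By \eqref{eq:re} and
Proposition~\ref{p:normal}(i), one has $r\geq3$ exactly when
$\Lm(\varphi^{-1})=0$, and $e\geq2$ exactly when
$\Lm(\varphi)+\Lm(\varphi^{-1})=0$. These two conditions exclude each other,
because $\Lm(\varphi)\neq0$.
\end{proof}

\section{The local ring and its congruence ideals}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Let $I$ be the ideal $(z,u)=(z,x)$ of $\cT^\perp$. Since $\val(x)=r-1$ and
$X\equiv y\pmod{x}$, we have
\[
\cT^\perp/I=B/(x)=\La/(X^{r-1}).
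\]
Put $w=x-u/c\in\cT$. By \eqref{eq:CM} and Proposition~\ref{p:perp}, the embedding
\eqref{eq:emb} sends
\[
w\mapsto(X,0,0),\qquad z\mapsto(0,z,0),\qquad u\mapsto(0,u,0).
\]
These three elements generate $\ker\pi_{\psi^\tau}$, and $\cT$ surjects onto each
factor of \eqref{eq:emb}. Hence $\ker\pi_{\psi^\tau}=X\La\times I\times0$. As
$\cT=\La\oplus\ker\pi_{\psi^\tau}$, we conclude that
\[
\cT=\big\{(\lambda,t,\lambda')\in\La\times\cT^\perp\times\La\ :\
\lambda\equiv\lambda'\bmod X,\quad t\equiv\lambda'\bmod I\big\},
\]
which is the asserted fiber product.

In a reduced Noetherian ring, the annihilator of a minimal prime is the
intersection of the other minimal primes. Therefore
\[
C^0_\psi=\{\lambda:(\lambda,0,0)\in\cT\}=(X),\qquad
C^0_{\psi^\tau}=\{\lambda':(0,0,\lambda')\in\cT\}=(X^{r-1}).
\]
If instead $\Lm(\varphi)=0$, the second formula applies after exchanging $\psi$
and $\psi^\tau$, and gives $C^0_\psi=(X^{r-1})$ with $r\geq3$.
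\end{proof}

\section{An \texorpdfstring{$R=T$}{R=T} theorem without nilreduction}

\begin{proof}[Proof of Theorem~\ref{B}]
The statement is symmetric in $\psi$ and $\psi^\tau$, so we keep the assumption
that $c$ is a unit. Define $u=d-\psi(\gp)^n(1+U)^n$ and $w=x-u/c$ in $\cR'$. The
proof of Proposition~\ref{p:eq} shows that $\cR'\to\cT$ is well defined and
surjective, that $w,y,z,u$ generate $\gm_{\cR'}$, and that \eqref{eq:rel} holds
in $\cR'$. These relations give $wy=wz=wu=0$.

Put $t=w+y$. The maximal ideal of $\cR'/(t)$ is generated by $y,z,u$ and is
killed by $y=-w$. By \eqref{eq:rel} one then has $z^2=zu=u^2=0$ in $\cR'/(t)$, so
this ideal has square zero. By Nakayama's lemma for complete rings, $1,y,z,u$
generate $\cR'$ as a $k\ps{t}$-module.

On the other hand, $\cT$ has finite codimension in $\La\times\cT^\perp\times\La$,
where $t$ becomes $(X,y,X)$. Hence $\cT$ is free of rank $1+2+1=4$ over
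$k\ps{t}$, and the surjection $\cR'\to\cT$ is an isomorphism. The maximal ideal
of $\cT/(t)$ then has dimension $3$ and equals the socle, so $\cT$ is not
Gorenstein.
\end{proof}

\begin{rem}\label{rem:triangle}
In \cite[\S5]{BD} one considers the scheme of framed lifts of
$\rho_f|_{\Gamma_{\Q_p}}$ together with a parameter $U$ and a stable line, the
quotient by which is unramified with $\Frob_p$ acting by $\psi(\gp)(1+U)$. The
ring $\cR^\triangle$ is the quotient of $\cR\ps{U}$ by the equations of the
scheme-theoretic image of the map forgetting the line. On that scheme the four
columns of the matrix in Theorem~\ref{B} lie in the line, so its minors vanish,
and $\cR^\triangle$ is a quotient of $\cR'$. The map $\cR'\to\cT$ factors through
$\cR^\triangle$, by (E3) and because $\cT$ is reduced. Theorem~\ref{B} thus gives
$\cR^\triangle\simeq\cT$. In particular $\cR^\triangle$ is reduced.
\end{rem}

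\begin{thebibliography}{99}

\bibitem{BeD} J.~Bella\"iche and M.~Dimitrov, \emph{On the eigencurve at
classical weight 1 points}, Duke Math. J. 165 (2016).

\bibitem{Betina} A.~Betina, \emph{Ramification of the eigencurve at classical RM
points}, Canad. J. Math. 72 (2020).

\bibitem{BD} A.~Betina and M.~Dimitrov, \emph{Geometry of the eigencurve at CM
points and trivial zeros of Katz $p$-adic $L$-functions}, Adv. Math. 384 (2021);
arXiv:1907.09422.

\bibitem{BMP} A.~Betina, A.~Maksoud and A.~Pozzi, \emph{The eigencurve at
crystalline points with scalar Frobenius and Gross--Stark regulators},
arXiv:2502.00876.

\bibitem{Brumer} A.~Brumer, \emph{On the units of algebraic number fields},
Mathematika 14 (1967).

\bibitem{Buzzard} K.~Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois
representations, London Math. Soc. Lecture Note Ser. 320, 2007.

\bibitem{CG} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the
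Taylor--Wiles method}, Invent. Math. 211 (2018).

\bibitem{CS} F.~Calegari and J.~Specter, \emph{Pseudo-representations of weight
one are unramified}, Algebra Number Theory 13 (2019).

\bibitem{Carayol} H.~Carayol, \emph{Formes modulaires et repr\'esentations
galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165
(1994).

\bibitem{Chenevier} G.~Chenevier, \emph{Une correspondance de Jacquet--Langlands
$p$-adique}, Duke Math. J. 126 (2005).

\bibitem{CV} S.~Cho and V.~Vatsal, \emph{Deformations of induced Galois
representations}, J. Reine Angew. Math. 556 (2003).

\bibitem{CM} R.~Coleman and B.~Mazur, \emph{The eigencurve}, in Galois
representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note
Ser. 254, 1998.

\bibitem{Hida} H.~Hida, \emph{Elementary theory of $L$-functions and Eisenstein
series}, Cambridge Univ. Press, 1993.

\bibitem{HT} H.~Hida and J.~Tilouine, \emph{Anti-cyclotomic Katz $p$-adic
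$L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem{Kisin} M.~Kisin, \emph{Overconvergent modular forms and the
Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem{Mazur} B.~Mazur, \emph{Deforming Galois representations}, in Galois
groups over $\Q$, Math. Sci. Res. Inst. Publ. 16, 1989.

\bibitem{Nyssen} L.~Nyssen, \emph{Pseudo-repr\'esentations}, Math. Ann. 306
(1996).

\bibitem{Roy} D.~Roy, \emph{Matrices whose coefficients are linear forms in
logarithms}, J. Number Theory 41 (1992).

\bibitem{Snowden} A.~Snowden, \emph{Singularities of ordinary deformation rings},
Math. Z. 288 (2018).

\bibitem{Wiese} G.~Wiese, \emph{On Galois representations of weight one}, Doc.
Math. 19 (2014).

\bibitem{Wiles} A.~Wiles, \emph{On ordinary $\lambda$-adic representations
associated to modular forms}, Invent. Math. 94 (1988).

\end{thebibliography}

\end{document}
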